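\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\def\pd{\partial}
\def\cd{\nabla}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\title[Asymptotic concavity of the arrival time]{A sharp differential Harnack inequality without convexity via asymptotic concavity of the arrival time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hamilton's differential Harnack inequality from convex to embedded mean convex solutions of mean curvature flow, through singularities, at the cost of an error of relative size $1/\log H^2$. Both the rate and the constant are optimal. The same inequality holds near every multiplicity one cylindrical singularity of an arbitrary flow. There, the arrival time becomes concave after subtracting any multiple greater than one of the neckpinch profile $|x|^2/(4|\log|x||)$. As a consequence, we obtain sharp bounds for how slowly a flow can leave a singular point and for how quickly its curvature can decay afterwards.
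\end{abstract}

\maketitle

\section{An asymptotic concavity maximum principle}\label{sec:MP}

Hamilton's differential Harnack inequality \cite{HamiltonHarnack} for convex mean curvature flows is a concavity property of the arrival time, as Bourni and Langford explain in \cite{BL}. We will determine how much of this property survives without convexity. The answer, for every closed, embedded, mean convex flow, is that
\[
\pd_tH+2\cd_VH+A(V,V)+\big(1+o(1)\big)\frac{H(H^2+|V|^2)}{\log H^2}\ge 0\quad\text{as}\;\; H\to\infty\,,
\]
both before and after singularities occur, and that neither the rate nor the constant can be improved. This will follow from a maximum principle for the Hessian of the arrival time, Theorem \ref{thm:MP} below.

Let $u$ be a smooth solution, with $Du\neq0$, of the level set flow
\begin{equation}\label{eq:LSF}
-|Du|\dvg\left(\frac{Du}{|Du|}\right)=1
\end{equation}
on an open subset of $\R^{n+1}$, $n\ge2$. The level sets $\M_t=\{u=t\}$ move by mean curvature, with outward normal $\nu=-Du/|Du|$ and mean curvature $H=|Du|^{-1}$. We write $A$ for their second fundamental form, $\cd$ and $\Delta$ for their connection and Laplacian, $\pd_t=-HD_\nu$ for the derivative along normal trajectories, and $w^\top=Pw$ for the tangential part of a vector $w$. With respect to the splitting $T\M_t\oplus\R\nu$,
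\begin{equation}\label{eq:Hessian}
U:=D^2u=\begin{pmatrix}-A/H& W\\ W&-\pd_tH/H^3\end{pmatrix},\quad\text{where}\;\; W:=\frac{\cd H}{H^2}\,.
\end{equation}
The linearization of \eqref{eq:LSF} is, up to sign, the operator
\[
\cL f:=\tr(PD^2f)+2H\inner{W}{Df}=\Delta f-\pd_tf+2\inner{\cd\log H}{\cd f}\,.
\]

By a \emph{model} we mean a smooth ancient solution $\{\pd K_t\}_{t\le0}$ which is convex, has $H>0$, and is noncollapsed (its inscribed radius is at least a fixed multiple of $1/H$). We need three known facts about models.
\begin{itemize}
\item[(M1)] The arrival time of a model is concave \cite[Proposition 3.1]{BLL}.
\item[(M2)] If $A(v,v)=0$ for some unit tangent vector $v$ at time zero, then the model is invariant under translation in the direction $v$. This is the splitting theorem which follows from the strong maximum principle; see \cite{Hamilton86,HuSi}.
\item[(M3)] The only one-dimensional models are shrinking circles; see \cite{Wang,BLT}.
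\end{itemize}

\begin{theorem}\label{thm:MP}
Let $\cF$ be a family of triples $(\Omega,u,\varphi)$, in which $\Omega\subset\R^{n+1}$ is bounded and open, $u$ is a smooth solution of \eqref{eq:LSF} with $Du\ne0$ on an open set $\cR\subset\Omega$, and $\varphi\in C^0(\overline\Omega)$ is positive in $\Omega$, zero on $\pd\Omega$ and smooth on $\cR$. Suppose that each triple satisfies
\begin{itemize}
\item[(i)] Properness: $H\to\infty$ along any sequence in $\cR$ which converges to a point of $\Omega\setminus\cR$.
\end{itemize}
Suppose also that every sequence of triples $(\Omega_j,u_j,\varphi_j)\in\cF$ and points $x_j\in\cR_j$ along which $\varphi H^2\to\infty$ satisfies
\begin{itemize}
\item[(ii)] Convex blow-up: along a subsequence, all derivatives at the origin of
\[
x\mapsto H_j^2\big(u_j(x_j+x/H_j)-u_j(x_j)\big)\,,\quad H_j:=H(x_j)\,,
\]
converge to those of the arrival time of a model with $0\in\pd K_0$.
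\item[(iii)] Slow cut-off: $H^{-1}|D\log\varphi|+H^{-2}|\cL\log\varphi|\to0$ at $x_j$.
\end{itemize}
Then for every $\epsilon>0$ there exists $\Lambda=\Lambda(\cF,\epsilon)$ such that
\[
D^2u\le\frac{1+\epsilon}{\log(\varphi H^2)}\,I\quad\text{wherever}\;\;\varphi H^2\ge\Lambda\,.
\]
\end{theorem}

\begin{proof}
On a neck, the largest eigenvalue $\mu$ of $U$ obeys, to leading order, $\pd_t\mu^{-1}=\pd_t\log H^2$. This is the source of the constant. Away from necks the law fails in two ways. First, $\pd_tH$ may be too small, as it is at the tip of a translator. Second, when the eigenvector is not tangential, the equation for $\mu$ contains a term which may have the wrong sign and is as large as the good one. We correct the first problem by a bounded function $G$, and the second by a penalty on the tilt of the eigenvector.

Throughout, $o(1)$ denotes a quantity which tends to zero as $\varphi H^2\to\infty$, uniformly over $\cF$. We begin with the consequences of (ii).

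\begin{claim}\label{claim:soft}
The following hold.
\begin{itemize}
\item[(a)] There are constants $\Lambda_0$ and $\Gamma$ such that $|D^ku|\le\Gamma H^{k-2}$ for $2\le k\le4$ wherever $\varphi H^2\ge\Lambda_0$.
\item[(b)] $U\le o(1)I$.
\item[(c)] If $v$ is a unit vector with $\inner{v}{\nu}=o(1)$ and $U(v,v)=o(1)$, then $|Uv|=o(1)$ and $|D^2u_v|=o(H)$.
\item[(d)] For each $\omega>0$ there exists $c>0$ such that, if $\varphi H^2$ is sufficiently large and $|W|\ge\omega$, then $|\cd(A/H)|\ge cH$.
\end{itemize}
\end{claim}
\begin{proof}
Each statement is scale invariant, so we may argue by contradiction and pass to a model. Then (a) is immediate and (b) follows from (M1). In (c), the limit of $v$ is tangent and satisfies $A(v,v)=0$, so $u_v$ vanishes identically on the model by (M2). If (d) fails, we obtain a point on a model at which $\cd H\ne0$ and $H\cd_kA_{ij}=\cd_kH\,A_{ij}$. The Codazzi identity gives $\cd_kH\,A_{ij}=\cd_iH\,A_{kj}$, so $A$ has rank one there. By (M2) and (M3), the model is a shrinking cylinder $S^1\times\R^{n-1}$, which contradicts $\cd H\neq0$.
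\end{proof}

Next, we construct the correction $G$.

\begin{claim}\label{claim:G}
Given $K,\eta>0$, there are $b_1,b_2>0$ such that the function $G:=b_1|A|^2/H^2+b_2|W|^2$ satisfies
\[
\cL G\ge KH^2|W|^2+2\frac{|\Delta H|}{H}-\eta H^2
\]
wherever $\varphi H^2$ is sufficiently large.
\end{claim}
\begin{proof}
The evolution equations for $A$ and $H$ give Huisken's identity \cite{Hu90}
\[
\cL\frac{|A|^2}{H^2}=2\left|\cd\frac{A}{H}\right|^2.
\]
Regard $W$ as an $\R^{n+1}$-valued function. By (a), $|W|\le C$ and $|\cL W|\le CH^2$. Its tangential divergence is $H(\Delta H/H^3-2|W|^2)$. Thus, with $X:=|\Delta H|/H^3$ and $\{e_i\}$ an orthonormal tangent frame,
\[
\cL|W|^2=2\sum_i|D_{e_i}W|^2+2\inner{W}{\cL W}\ge H^2\left(\frac{X^2}{n}-C|W|\right).
\]
Take $b_2:=2n/\eta$, so that $b_2X^2/n\ge2X-\eta/2$. It remains to arrange that
\[
\frac{2b_1}{H^2}\left|\cd\frac AH\right|^2+\frac\eta2\ge K|W|^2+Cb_2|W|\,.
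\]
The right hand side is at most $C'|W|$, where $C'$ does not depend on $b_1$. So the inequality holds if $|W|\le\eta/(2C')$. At the remaining points it follows from (d) once $b_1$ is large.
\end{proof}

We also need the equations satisfied by the derivatives of $u$ in a fixed unit direction $v$. Set
\[
z:=Du_v=Uv\,,\quad Y:=D^2u_v\quad\text{and}\quad g:=\inner{v}{\nu}\,.
\]
Equation \eqref{eq:LSF} reads $\tr U-Q(Du,U)=-1$, where $Q(\xi,U):=U(\xi,\xi)/|\xi|^2$. At $\xi=Du=-\nu/H$, we have
\begin{align*}
Q_\xi\cdot z={}&-2HU(\nu,z^\top)\,,\\
Q_{\xi\xi}(z,z)={}&2H^2\big(U(z^\top,z^\top)-U(\nu,\nu)|z^\top|^2-2\inner{z}{\nu}U(\nu,z^\top)\big)\,.
\end{align*}
Differentiating the equation once and twice in the direction $v$ therefore gives
\begin{equation}\label{eq:Luvv}
\cL u_v=0\quad\text{and}\quad\cL u_{vv}=-4HY(\nu,z^\top)+Q_{\xi\xi}(z,z)\,.
\end{equation}
The first of these implies
\begin{equation}\label{eq:LDu}
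\cL|Du|^2=2|PU|^2=2\frac{|A|^2}{H^2}+2|W|^2\,.
\end{equation}
Since $D_w\nu=-HPUw$ and $\pd_t\nu=\Delta\nu+|A|^2\nu$, we also have
\begin{equation}\label{eq:Lg}
\cd g=H(gW-z^\top)\quad\text{and}\quad\cL g=-|A|^2g+2H\inner{W}{\cd g}\,.
\end{equation}

We can now set up the maximum principle. Fix $\theta\in(0,1)$ and choose
\begin{gather*}
\kappa:=1+n(9\Gamma+3)\,,\qquad K:=10\kappa+2\,,\\
\eta:=\frac{1-\theta}{2n}\,,\qquad\delta:=\min\left\{\frac1\kappa,\frac\eta6\right\}.
\end{gather*}
Let $G$ be given by Claim \ref{claim:G}. For $\sigma>0$, put
\[
\ell_\sigma:=\log\frac{\varphi}{|Du|^2+\sigma^2}\le\log(\varphi H^2)
\]
and consider the function
\[
Z(x,v,\beta):=\theta\ell_\sigma(x)+G(x)+\kappa\log\beta-\frac{1}{U_x(v,v)-\beta\inner{v}{\nu(x)}^2}\,.
\]
Its domain is the set of $(x,v,\beta)\in\cR\times S^n\times(0,\delta]$ for which $\varphi H^2\ge\Lambda_0$ and the last denominator is positive. Note that $0\le G\le C$ there.

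We claim that $Z\le C_0$, for some $C_0$ independent of $\sigma$ and of the member of $\cF$. This implies the theorem. Indeed, let $\sigma\to0$ and take $\beta=\ell^{-2}$, where $\ell:=\log(\varphi H^2)$ is large. Then
\[
U(v,v)\le\frac{1}{\theta\ell-2\kappa\log\ell-C_0}+\frac1{\ell^2}
\]
for every unit vector $v$, and $\theta$ may be taken as close to $1$ as we please.

For fixed $(\Omega,u,\varphi)$ and $\sigma$, the superlevel sets of $Z$ are compact. To see this, observe that $\ell_\sigma$ is bounded from above. So on a superlevel set, $\beta$, $\varphi$ and the denominator are bounded away from zero. By (b), $\varphi H^2$ is then bounded, hence so is $H$, and compactness follows from (i).

Thus, if the claim fails, there is a sequence of members of $\cF$ and of parameters $\sigma$ for which $Z$ attains a maximum, at $(x_0,v,\beta)$ say, with $\max Z\to\infty$. We suppress the index. Since $\max Z\le\theta\ell_\sigma(x_0)+C$, we have $\varphi H^2\to\infty$ at $x_0$. In particular, the constraint $\varphi H^2\ge\Lambda_0$ is inactive. Rescaling $x$, $u$, $\varphi$ and $\sigma$ does not change $Z$, so we may assume that $H(x_0)=1$.

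Keeping $\beta$ fixed, define, near $x_0$,
\[
N:=\theta\ell_\sigma+G+\kappa\log\beta-\max Z\,,\quad a:=\frac1N\,,\quad T:=aI+\beta\,\nu\otimes\nu-U\,.
\]
Then $a(x_0)=U(v,v)-\beta g^2$ is positive, and it is $o(1)$ by (b). Maximality means that $T\ge0$ near $x_0$ and $T(v,v)=0$ at $x_0$. Hence $Tv=0$ at $x_0$; that is,
\begin{equation}\label{eq:eigen}
z^\top=av^\top\quad\text{and}\quad\inner{z}{\nu}=(a+\beta)g\,.
\end{equation}
Maximality with respect to $\beta$ gives
\begin{equation}\label{eq:beta}
\beta g^2\le\kappa a^2\,,\;\;\text{with equality if}\;\;\beta<\delta\,.
\end{equation}
Since $\kappa\delta\le1$, it follows that $\beta|g|\le a$ and $|\inner{z}{\nu}|\le2a$.

Let us estimate the three terms of $\cL(T(v,v))=\cL a+\beta\cL g^2-\cL u_{vv}$ at $x_0$. By (a) and (iii), $|DN|$ is bounded. So $|Da|=O(a^2)$ and $\cL a=-a^2\cL N+o(a^2)$. By \eqref{eq:LDu}, (iii) and the concavity of the logarithm, $-\cL\ell_\sigma\le2|A|^2+2|W|^2+o(1)$. Claim \ref{claim:G} now yields
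\[
\cL a\le a^2\big(2\theta|A|^2-2|\Delta H|-10\kappa|W|^2+\eta+o(1)\big)\,.
\]
By \eqref{eq:Lg}, \eqref{eq:eigen}, Young's inequality and \eqref{eq:beta},
\begin{align*}
\beta\cL g^2={}&\beta\Big(-2g^2|A|^2+6g^2|W|^2-8ag\langle W,v^\top\rangle+2a^2|v^\top|^2\Big)\\
\le{}&-2\beta g^2|A|^2+a^2\big(10\kappa|W|^2+6\delta\big)\,.
\end{align*}
By \eqref{eq:Luvv} and \eqref{eq:eigen}, $-\cL u_{vv}=4aY(\nu,v^\top)+a^2E$, where
\[
E:=2U(\nu,\nu)|v^\top|^2-2U(v^\top,v^\top)+4\frac{\inner{z}{\nu}}{a}U(\nu,v^\top)\,.
\]
Note that $|E|\le12\Gamma$. Adding up, and recalling that $6\delta\le\eta$, we arrive at
\begin{equation}\label{eq:main}
\begin{split}
\cL(T(v,v))\le{}&a^2\big(2\theta|A|^2-2|\Delta H|+2\eta+E+o(1)\big)\\
&-2\beta g^2|A|^2+4aY(\nu,v^\top)\,.
\end{split}
\end{equation}
After passing to a subsequence, one of the following two cases occurs.

\smallskip
\emph{Case 1: $\beta=\delta$.} Here $g=O(a)$ by \eqref{eq:beta}, so $v$ is almost tangential, and $U(v,v)=a+\beta g^2=o(1)$. By (c), $Uv=o(1)$ and $Y=o(1)$. In particular, $Uv^\top=o(1)$, and so \eqref{eq:Hessian} gives
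\[
E=2U(\nu,\nu)+o(1)=-2\pd_tH+o(1)\,.
\]
Since $T(v,v)$ has a local minimum at $x_0$, its normal derivative vanishes. As $D_\nu g=-U(\nu,v^\top)$, this says that
\[
Y(\nu,v)=D_\nu u_{vv}=D_\nu a-2\beta g\,U(\nu,v^\top)=o(a)\,.
\]
Therefore $Y(\nu,v^\top)=Y(\nu,v)-gY(\nu,\nu)=o(a)$. We insert these estimates into \eqref{eq:main}, and use $\pd_tH=\Delta H+|A|^2H$ and $|A|^2\ge1/n$. The result is
\begin{align*}
0\le a^{-2}\cL(T(v,v))\le{}&2\theta|A|^2-2|\Delta H|-2\pd_tH+2\eta+o(1)\\
\le{}&-2(1-\theta)|A|^2+2\eta+o(1)\\
\le{}&-\frac{1-\theta}{n}+o(1)\,,
\end{align*}
which is impossible.

\smallskip
\emph{Case 2: $\beta<\delta$.} Now $\beta g^2=\kappa a^2$, but $Y(\nu,v^\top)$ need not be $o(a)$. We cancel this term by letting the direction vary. Set
\[
w(x):=v+a(x_0)\langle v^\top,x-x_0\rangle\,\nu(x_0)\,,
\]
where $v^\top$ is evaluated at $x_0$. The function $T(w,w)$ is nonnegative and vanishes at $x_0$. Since $Tv=0$ there,
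\[
0\le\cL(T(w,w))=\cL(T(v,v))+4a(D_{v^\top}T)(v,\nu)+2a^2|v^\top|^2T(\nu,\nu)\,.
\]
We have $T(\nu,\nu)\le2+\Gamma$. By \eqref{eq:Lg} and the symmetry of $D^3u$,
\begin{align*}
(D_{v^\top}T)(v,\nu)={}&gD_{v^\top}a+\beta\big(g\langle W,v^\top\rangle-a|v^\top|^2\big)-Y(\nu,v^\top)\\
\le{}&\Gamma a+o(a)-Y(\nu,v^\top)\,.
\end{align*}
So the terms involving $Y$ cancel, and \eqref{eq:main} gives
\[
0\le-2(\kappa-1)|A|^2+18\Gamma+4+2\eta+o(1)\,.
\]
But $2(\kappa-1)|A|^2\ge18\Gamma+6$ and $2\eta\le1$, so this too is impossible.
\end{proof}

\begin{remark}
The concavity maximum principle is due to Korevaar \cite{Korevaar}. Evans and Spruck \cite{ES} applied it to compact convex level set flows; see \cite{BL} for the history. Their result enters our argument only through (M1), whose proof in \cite{BLL} also relies on work of Wang \cite{Wang} and Daskalopoulos--S\'aez \cite{DS}. The idea of extracting a good gradient term from $\cd(A/H)$ by means of the Codazzi identity is Huisken's \cite{Hu84,Hu90}.
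\end{remark}

We apply Theorem \ref{thm:MP} first to closed mean convex flows, where the constants are uniform. In Section \ref{sec:cylindrical}, we localize it near cylindrical singularities and show that it is sharp.

\section{Mean convex flows}\label{sec:mean convex}

Let $\Omega\subset\R^{n+1}$ be a bounded open set whose boundary is smooth and has positive mean curvature. For some $\alpha>0$, the boundary is \emph{$\alpha$-noncollapsed}: at each point it is touched from both sides by balls of radius $\alpha/H$ whose interiors it does not meet \cite{Andrews}. Let $u\in C^0(\overline\Omega)$ be the arrival time of the level set flow which starts from $\pd\Omega$ at time zero, and let $\cR\subset\Omega$ be the set of its regular points.

We use the following results. The function $u$ is of class $C^{1,1}$, and $\Omega\setminus\cR$ is its critical set \cite{CM}. The flow remains $\alpha$-noncollapsed through its singularities. Moreover, consider any sequence of such flows, normalized to have $H=1$ at a regular base point and defined on backward time intervals of length tending to infinity. Then a subsequence converges smoothly, on compact subsets of $\R^{n+1}\times(-\infty,0]$, to a model \cite[Theorems 1.5 and 1.12]{HK}.

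\begin{theorem}\label{thm:mean convex}
For every $n\ge2$, $\alpha>0$ and $\epsilon>0$, there exists $\Lambda=\Lambda(n,\alpha,\epsilon)$ with the following property. If $\pd\Omega$ is $\alpha$-noncollapsed, then, at every regular point with $tH^2\ge\Lambda$,
\begin{equation}\label{eq:concavity}
D^2u\le\frac{1+\epsilon}{\log(tH^2)}\,I\,.
\end{equation}
Equivalently, for all $V\in T\M_t$,
\begin{equation}\label{eq:Harnack}
\pd_tH+2\cd_VH+A(V,V)+(1+\epsilon)\frac{H(H^2+|V|^2)}{\log(tH^2)}\ge0\,.
\end{equation}
\end{theorem}
\begin{proof}
Let $\cF$ consist of all such pairs $(\Omega,u)$, with $\varphi:=u$. Conditions (i) and (ii) of Theorem \ref{thm:MP} are the results just quoted. Since $\cL u=-1$ and $\cd u=0$, we have
\[
H^{-1}|D\log u|=H^{-2}|\cL\log u|=\frac1{uH^2}\,,
\]
which gives (iii). This proves \eqref{eq:concavity}. By \eqref{eq:Hessian},
\[
-H\,D^2u(V-H\nu,V-H\nu)=\pd_tH+2\cd_VH+A(V,V)\,.
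\]
The multiples of the vectors $V-H\nu$ are dense in $\R^{n+1}$, so \eqref{eq:concavity} is equivalent to \eqref{eq:Harnack}.
\end{proof}

Like Hamilton's inequality, \eqref{eq:Harnack} may be integrated along paths. The natural quantity is
\[
\psi:=\frac{\log H^2}{H^2}\,,
\]
which is a decreasing function of $H$ when $H$ is large.

\begin{corollary}\label{cor:integrated}
Given $\Omega$ and $\epsilon>0$, there exists $H_\epsilon$ with the following property. If $\gamma:[t_1,t_2]\to\cR$ is a $C^1$ path with $\gamma(t)\in\M_t$, and $H\ge H_\epsilon$ along $\gamma$, then
\[
\psi(\gamma(t_2))\le\Big(\psi(\gamma(t_1))+2(1+\epsilon)(t_2-t_1)\Big)\exp\left(\frac{1+\epsilon}{2}\int_{t_1}^{t_2}|\dot\gamma^\top|^2\,dt\right).
\]
\end{corollary}
\begin{proof}
The curvature is bounded near time zero. So, for $H_\epsilon$ large, Theorem \ref{thm:mean convex} gives $D^2u\le\mu I$ along $\gamma$, where $\mu:=(1+\epsilon)/\log H^2\le\epsilon/n$. In particular, the principal curvatures lie between $-\mu H$ and $(1+(n-1)\mu)H$. Applying the Harnack inequality with $V=\frac12\dot\gamma^\top$, we find
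\[
\frac{d}{dt}\log H(\gamma)\ge-\mu H^2-\frac{1+n\mu}{4}|\dot\gamma^\top|^2\,.
\]
Since $\frac{d}{dt}\psi=-2H^{-2}(\log H^2-1)\frac d{dt}\log H$, it follows that
\begin{equation}\label{eq:psi}
\frac{d}{dt}\psi(\gamma)\le2(1+\epsilon)+\frac{1+\epsilon}{2}|\dot\gamma^\top|^2\psi(\gamma)\,.
\end{equation}
The claim now follows from Gr\"onwall's inequality.
\end{proof}

In particular, a flow which survives a singularity cannot become smooth again at the scale invariant rate $H^2\sim(t-T)^{-1}$.

\begin{corollary}\label{cor:decay}
Let $p$ be a singular point and set $T:=u(p)$. If $p$ is not a local maximum of $u$, and the flow is smooth on some time interval $(T,T')$, then
\[
\max_{\M_t}H^2\ge\big(1-o(1)\big)\frac{|\log(t-T)|}{2(t-T)}\quad\text{as}\;\;t\searrow T\,.
\]
\end{corollary}
\begin{proof}
Choose $x_i\to p$ with $T<u(x_i)<T'$. Then $H(x_i)\to\infty$. Along the normal trajectory starting at $x_i$, Corollary \ref{cor:integrated} gives
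\[
\psi\le\psi(x_i)+2(1+\epsilon)(t-T)
\]
for as long as $H\ge H_\epsilon$. The same estimate keeps $H$ above $H_\epsilon$ on a time interval whose length does not depend on $i$. Letting $i\to\infty$, we find that $\psi\le2(1+\epsilon)(t-T)$ at the maximum of $H$ on $\M_t$, for $t$ close to $T$. Solving for $H$ yields the claim.
\end{proof}

\begin{remark}
A qualitative form of \eqref{eq:concavity}, namely Claim \ref{claim:soft}(b), follows by compactness from the work of White \cite{White03} and Haslhofer--Kleiner \cite{HK}, together with (M1). That argument gives no rate. Park \cite{Park} has proved a generalized Harnack inequality for smooth mean convex solutions under a lower bound for $\lambda_1/H$, where $\lambda_1$ is the smallest principal curvature. Sobnack and Topping \cite{ST} have found a Harnack inequality of a different kind for nonconvex curves.

In tangential directions, \eqref{eq:concavity} is a quantitative form of the convexity estimate of Huisken--Sinestrari \cite{HuSi} and White \cite{White03}, in the spirit of the Hamilton--Ivey estimate \cite{HamiltonSing,Ivey}. Sharp lower bounds for $A/H$ near nondegenerate singularities were obtained by Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS}. However, a bound for $A/H$ concerns only the upper left block of \eqref{eq:Hessian}. The Harnack inequality and both corollaries depend on the remaining entries.
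\end{remark}

\section{Flows through cylindrical singularities}\label{sec:cylindrical}

We now drop the assumption of mean convexity. Let $\{\M_t\}$ be a unit-regular integral Brakke flow in $\R^{n+1}$. We call a point $(p,T)$, with $T$ in the interior of the time interval, a \emph{cylindrical singularity} if its tangent flow is a multiplicity one shrinking $S^m\times\R^{n-m}$, $1\le m\le n$.

Bamler and Lai \cite[Section 1.3]{BaLa} have established the following structure near such a point. (For $m=n-1$, see also \cite{CHH,CHHW}.) The time slices are the level sets of a continuous function $u$. This function is smooth at regular points, where the mean curvature vector equals $Du/|Du|^2$. All nearby singularities are cylindrical. Finally, for each $\omega>0$, every regular point sufficiently close to $(p,T)$ has a canonical neighbourhood: after rescaling by $H$, the flow is $\omega$-close in $C^{\lfloor1/\omega\rfloor}$ to a model on $B_{1/\omega}\times[-1/\omega,0]$.

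Define
\[
\Phi(x):=\frac{|x|^2}{4\big|\log|x|\big|}\,.
\]

\begin{theorem}\label{thm:local}
Let $(p,T)$ be a cylindrical singularity. For every $\epsilon>0$, there is a ball about $p$ in which
\begin{equation}\label{eq:local}
D^2u\le\frac{1+\epsilon}{\log H^2}\,I
\end{equation}
at all regular points, and on which the function $u(x)-(1+\epsilon)\Phi(x-p)$ is concave.
\end{theorem}
\begin{proof}
We may assume that $p=0$. Choose $\rho$ so small that the structure described above holds on a neighbourhood of $\overline B_\rho$. We apply Theorem \ref{thm:MP} to the single triple $(B_\rho,u,\varphi)$, where $\varphi:=(\rho^2-|x|^2)^2$ and $\cR$ is the set of regular points.

Suppose that regular points with bounded $H$ converge to a singular point. Their canonical neighbourhoods then bound the curvature in a backward parabolic neighbourhood of the limit, which is impossible. This proves (i). If instead $H(x_j)\to\infty$, then a subsequence of $x_j$ converges to a singular point, which is cylindrical. So the rescaled flows become arbitrarily close to models. The inscribed radius of any model is at least $1/H$ \cite[Theorem 1.2]{BLL}, so the normalized models form a compact set \cite[Theorem 1.12]{HK}. This proves (ii). Finally, $|D\log\varphi|\le C\varphi^{-1/2}$ and $|\cL\log\varphi|\le C(\varphi^{-1}+H|W|\varphi^{-1/2})$, which gives (iii). Since $H\to\infty$ as $x\to0$, we obtain \eqref{eq:local}.

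Extend $Du$ by zero to the singular points. By (i), the extension is continuous. By Claim \ref{claim:soft}(a), its derivative is bounded on $\cR\cap B_{\rho/2}$. So it is Lipschitz on $B_{\rho/2}$. The singular points form a set of Hausdorff dimension at most $n-1$ \cite{White97}, so the segments which avoid them are dense. It follows that $u\in C^{1,1}(B_{\rho/2})$ and $|Du(x)|\le C|x|$. Hence $\log H^2\ge2|\log|x||-C$, and, as $x\to0$ through regular points,
\[
D^2u\le\frac{1+o(1)}{2|\log|x||}\,I\,,\quad\text{whereas}\quad D^2\Phi=\frac{I+o(1)}{2|\log|x||}\,.
\]
So, in a small ball, $u-(1+\epsilon)\Phi$ is concave along every segment which avoids the singular points. By continuity, it is concave.
\end{proof}

\begin{corollary}\label{cor:clearing}
If $(p,T)$ is a cylindrical singularity, then
\[
\dist(p,\M_t)^2\ge\big(2-o(1)\big)(t-T)|\log(t-T)|\quad\text{as}\;\;t\searrow T\,.
\]
\end{corollary}
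\begin{proof}
The concave function in Theorem \ref{thm:local} has a critical point at $p$. Therefore
\begin{equation}\label{eq:upper}
u(x)\le T+\big(1+o(1)\big)\Phi(x-p)\quad\text{as}\;\;x\to p\,.
\end{equation}
The claim follows by solving for $|x-p|$.
\end{proof}

It remains to show that the constants are optimal. Write $x=(x',y)\in\R^{m+1}\times\R^k$, where $m+k=n$ and $m,k\ge1$. Suppose that $(0,0)$ is a singularity modelled on $S^m\times\R^k$ which is \emph{nondegenerate} in the sense of Sun and Xue \cite{SX}. Such singularities occur in closed mean convex flows. Indeed, for generic initial data they are the only ones apart from round points; see \cite{DHS} and the references therein. We use two facts about them, which go back to Angenent and Vel\'azquez \cite{AV} in the rotationally symmetric case.
\begin{itemize}
\item[(N1)] On bounded sets, $\mathrm e^{\tau/2}\M_{-\mathrm e^{-\tau}}$ is the normal graph over $S^m_{\sqrt{2m}}\times\R^k$ of a function of the form $\frac{\sqrt{2m}}{4\tau}(|y|^2-2k)+o(\tau^{-1})$, where the error is measured in $C^2$ \cite{SX}.
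\item[(N2)] Near the origin, $\M_0$ is a graph in cylindrical coordinates on which $|x'|^2=(2m+o(1))\Phi(y)$ \cite[Section 5.1]{SWX}.
\end{itemize}

\begin{proposition}\label{prop:sharp}
At a nondegenerate singularity $(0,0)$,
\[
\limsup_{x\to0}\left(-\frac{\lambda_1}{H}\log H^2\right)=\limsup_{x\to0}\left(-\frac{\pd_tH}{H^3}\log H^2\right)=1\,.
\]
Moreover, for any sufficiently small $\rho>0$, as $t\searrow0$,
\[
\dist(0,\M_t)^2=\big(2+o(1)\big)t|\log t|\quad\text{and}\quad\sup_{\M_t\cap B_\rho}H^2=\big(1+o(1)\big)\frac{|\log t|}{2t}\,.
\]
\end{proposition}
\begin{proof}
Both upper limits are at most $1$, by \eqref{eq:local}. At points with $y=0$, (N1) gives $-\lambda_1/H=(1+o(1))/\tau$ and $\log H^2=\tau+O(1)$. So the first upper limit equals $1$.

The function $u$ is negative outside the cusp in (N2) and changes sign across it, so $\{u\ge0\}$ is the solid cusp. Around the point $(0,y)$, this set contains a solid cylinder of squared radius $(2m-o(1))\Phi(y)$ whose length is arbitrarily large compared with its radius as $y\to0$. There is a compact, convex, $O(m+1)\times O(k)$-invariant ancient solution whose blow-down is the shrinking $S^m\times\R^k$ \cite{HH}. We place a rescaled, very early time slice of it inside this solid cylinder, centred at $(0,y)$. The avoidance principle then gives
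\begin{equation}\label{eq:lower}
u(0,y)\ge\big(1-o(1)\big)\Phi(y)\,.
\end{equation}
Together with Corollary \ref{cor:clearing}, this proves the formula for the distance.

Now let $x=(x',y)\neq0$ be a point near the origin with $u(x)\ge0$, so that $|x'|=o(|y|)$. Set $\hat x:=(0,2y)$. Then
\[
\Phi(\hat x)-\Phi(x)-\inner{D\Phi(x)}{\hat x-x}=\big(1+o(1)\big)\Phi(y)\,.
\]
By the concavity in Theorem \ref{thm:local}, \eqref{eq:upper} and \eqref{eq:lower},
\[
\inner{Du(x)}{\hat x-x}\ge u(\hat x)-u(x)-\big(1+o(1)\big)\Phi(y)\ge\big(2-o(1)\big)\Phi(y)\,.
\]
Since $|\hat x-x|=(1+o(1))|y|$, the point $x$ is regular, and
\begin{equation}\label{eq:H upper}
H(x)\le\big(2+o(1)\big)\frac{|\log|x||}{|x|}\,.
\end{equation}
Using \eqref{eq:upper} once more, we deduce that
\begin{equation}\label{eq:psi lower}
\psi(x)\ge\big(2-o(1)\big)\Phi(x)\ge\big(2-o(1)\big)u(x)\,.
\end{equation}
This gives the upper bound for $\sup_{\M_t\cap B_\rho}H^2$.

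Finally, suppose that $\pd_tH\ge-\vartheta H^3/\log H^2$ in some ball about the origin, where $\vartheta>0$. Then $\pd_t\psi\le2\vartheta$ there, as in \eqref{eq:psi}. Consider the normal trajectories starting at points $(0,y_i)\to0$. By \eqref{eq:H upper}, they remain in any given ball about the origin for a time which is independent of $i$, once $i$ is large. Letting $i\to\infty$, we find, for all small $t>0$, a point of $\M_t$ near the origin at which $\psi\le2\vartheta t$. By \eqref{eq:psi lower}, this forces $\vartheta\ge1$, so the second upper limit equals $1$. Taking $\vartheta=1+\epsilon$, which is permitted by \eqref{eq:local}, gives the lower bound for $\sup_{\M_t\cap B_\rho}H^2$.
\end{proof}

Thus the constant in \eqref{eq:Harnack} cannot be lowered even when $V=0$, and Corollaries \ref{cor:decay} and \ref{cor:clearing} are sharp as well.

\begin{remark}
If all singularities of a compact flow are cylindrical, then a covering argument shows that \eqref{eq:local} holds at every regular point of sufficiently large curvature. By work of Brendle \cite{Brendle} and Bamler--Kleiner \cite{BK}, this is the case for every embedded two-sphere in $\R^3$, with no curvature condition on the initial surface.

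For mean convex flows, Colding and Minicozzi \cite{CM} proved that $u$ is twice differentiable at each singular point, with nonpositive Hessian. Theorem \ref{thm:local} controls the positive part of the Hessian in a whole neighbourhood, with the optimal modulus, and requires no nondegeneracy. It may be compared with Caffarelli's logarithmic semiconvexity estimate for the obstacle problem \cite{Caffarelli}.

Noncollapsing of the blow-up limits is essential to our argument, since Claim \ref{claim:soft}(d) fails on the Grim Reaper. We do not know whether \eqref{eq:Harnack} holds for all closed immersed mean convex solutions.
\end{remark}

\end{document}
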